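\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\div}{{\rm div}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Loss of regularity without mixing]{Loss of regularity for the
continuity equation: \\ an elementary proof without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberti, Crippa and Mazzucato proved that, in dimension $d\geq2$, a
divergence-free velocity field lying in $W^{1,p}$ for all $p<\infty$ can
instantly destroy all the fractional Sobolev regularity of a smooth datum.
Their proof rests on the construction of an exponential mixer. We give a short,
self-contained proof in which the mixer is replaced by sine shears, analyzed
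with the pigeonhole principle and the mean value theorem. Our field also
belongs to $W^{r,p}$ whenever $r<1+d/p$, and up to a rigid motion it works for
every nonzero datum in $C^1_c$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\begin{equation}\label{e:continuity}
\begin{cases}
\partial_t\theta+\div(v\theta)=0\\
\theta(0,\cdot)=\bar\theta
\end{cases}
\end{equation}
for a scalar $\theta$ carried by a given divergence-free velocity field
$v:[0,\infty)\times\R^d\to\R^d$. For smooth $v$ with flow $X$, the solution is
\begin{equation}\label{e:transported}
\theta(t,x)=\bar\theta\big(X(t,\cdot)^{-1}(x)\big)\,.
\end{equation}
A bound on $\nabla v$ in $L^\infty$ makes $X(t,\cdot)$ bi-Lipschitz, so that
Sobolev regularity of order at most one persists for all times.

If $v$ is bounded and only of Sobolev or $BV$ class, bounded weak solutions
still exist and are unique, by the theorems of DiPerna and Lions~\cite{DL} and
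of Ambrosio~\cite{A}. Very little regularity survives, however. For
$v\in W^{1,p}$ with $p>1$ there are estimates of logarithmic
order~\cite{CDL,BN1}, but the flow need not be a Sobolev map~\cite{Jabin}.
Alberti, Crippa and Mazzucato showed that no derivative of positive fractional
order is propagated. Our purpose is to give a simple proof of their result.

\begin{theorem}[{\cite[Theorem 1]{ACM}}]\label{t:main}
In every dimension $d\geq2$ one can find a bounded divergence-free field $v$ and
a bounded weak solution $\theta$ of \eqref{e:continuity} on
$[0,\infty)\times\R^d$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\sup_{t\geq0}\|v(t,\cdot)\|_{W^{1,p}(\R^d)}<\infty$ for all
$1\leq p<\infty$;
\item $\bar\theta\in C^\infty_c(\R^d)$;
\item $\theta(t,\cdot)\notin\dot H^s(\R^d)$ for all $s>0$ and all $t>0$;
\item $v$ and $\theta$ vanish for $x$ outside a fixed compact set, and they are
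smooth on $[0,\infty)\times(\R^d\setminus\{0\})$.
\end{enumerate}
\end{theorem}

The proof in~\cite{ACM} places rescaled copies of one building block in a
sequence of shrinking cubes. Most of the difficulty lies in the block, which is
the smooth exponential mixer obtained in~\cite{ACMmix} by a quasi-self-similar
geometric construction. Its negative Sobolev norms decay, its positive norms
grow by interpolation, and an almost orthogonality lemma allows one to add up
the copies. All the proofs of Theorem~\ref{t:main} and of its refinements that
we know start from an exponential mixer; see \cite{BN1,BN2,La,FJ} and the
survey~\cite{survey}. Whether a simpler block would do is asked
in~\cite[Remark~7]{ACM}.

The work closest to ours is that of Crippa, Elgindi, Iyer and
Mazzucato~\cite{CEIM}. They use sine and cosine shears, and no mixing, to make
any non-constant datum in $H^1_{\rm loc}$ leave $H^1_{\rm loc}$. Their argument
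estimates the gradient of the solution, and so it gives (iii) only for
$s\geq1$.

To reach every $s>0$ we estimate a finite difference instead. There are two
steps.
\begin{enumerate}[leftmargin=*,label={\bf Step \arabic*.}]
\item We compose $n$ sine shears of slope $n$, alternately horizontal and
vertical. If its phase is well chosen, each shear stretches one seventh of the
pairs of nearby points under consideration by a factor comparable to $n$. We
discard the other pairs. In the end, on a set of measure at least $7^{-n}$, an
increment smaller than $n^{-n}$ has grown to at least $8^{-n}$.
\item We run these shears backwards, within time $1/n$, in a cube of size
about $2^{-n}$, and we take the datum $x_1$. All losses are exponential in $n$,
whereas the small increment contributes a factor $n^{sn}$ to the $\dot H^s$
norm.
\end{enumerate}

The same field has two more properties, which take only a few lines to check.

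\begin{theorem}\label{t:more}
Let $v$ be the field constructed in the proof of Theorem~\ref{t:main}.
\begin{enumerate}[label=(\roman*)]
\item If $1\leq p<\infty$ and $0<r<1+d/p$, then
$\sup_{t\geq0}\|v(t,\cdot)\|_{\dot W^{r,p}(\R^d)}<\infty$.
\item For every nonzero $\bar\theta\in C^1_c(\R^d)$, there is a copy of $v$
under a rigid motion for which the solution with datum $\bar\theta$ lies outside
$\dot H^s(\R^d)$ for all $s>0$ and all $t>0$.
\end{enumerate}
\end{theorem}

Some comments on the relation with earlier work are in order.
\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item The proof of Theorem~\ref{t:main} needs only calculus, flows of smooth
fields and Plancherel's identity. Along with the mixer, it dispenses with
negative norms, interpolation and almost orthogonality, and the datum is a
single cut-off linear function rather than a series.
\item Several ingredients are borrowed. The shrinking cubes of Step~2 come
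from~\cite{ACM}. Alternating sine shears with varying phases are the model of
Pierrehumbert~\cite{P}, which mixes exponentially when the phases are
random~\cite{BCZG}. Choosing each shear by the pigeonhole principle, and
offsetting a fixed loss per step by a large slope, are ideas used
in~\cite{CEIM}. The positivity argument in Section~\ref{s:block} is the classical
invariant cone argument of hyperbolic dynamics; for related uses of strong
shears see \cite{BXY,ELM}. What we add is the observation that finite
increments can be followed on an exponentially small set, and that such a set
suffices for all $s>0$ once the slope tends to infinity.
\item For $r>1$, \cite[Theorem~4]{ACM} gives a partial loss of regularity.
Theorems~\ref{t:main} and~\ref{t:more}(i) contain that result and make the loss
total. The range of $(r,p)$ is the same as in~\cite{CEIM}, where the data may be
rougher than ours but $s\geq1$.
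\item Since we discard most of the volume, we obtain no mixing estimate, and we
do not recover the sharp logarithmic examples of~\cite{BN1}.
\end{enumerate}

Section~\ref{s:block} carries out Step~1, and Section~\ref{s:proofs} deduces the
two theorems. Appendix~\ref{s:appendix} fixes the definition of the fractional
norms and recalls the standard facts that we use.

\section{An example of stretching by shears}\label{s:block}

Let $Q=(-4,4)^d$. We write $e_1,\dots,e_d$ for the standard basis of $\R^d$ and
$|E|$ for the Lebesgue measure of a set $E$. Constants denoted by $C$ or $C_m$
never depend on $n$ or $t$.

\begin{proposition}\label{p:block}
For every integer $n\geq1$ there are a divergence-free field
$u_n\in C^\infty_c((0,1/n)\times Q;\R^d)$, a vector $h_n$ with
$|h_n|\leq n^{-n}$, and a Borel set $E_n\subset(0,1)^d$ with
$|E_n|\geq7^{-n}$, such that:
\begin{enumerate}[label=(\roman*)]
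\item $|\nabla^m u_n|\leq C_m\,n^{2m+1}$ for every integer $m\geq0$;
\item if $Z_n$ is the inverse of the flow map of $u_n$ at time $1/n$ and
$x\in E_n$, then all components of $Z_n(x+h_n)-Z_n(x)$ are non-negative, and the
first is at least $8^{-n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a_0,a_1,\dots,a_n$ alternate between $e_1$ and $e_2$, ending with
$a_n=e_1$. Given phases $\omega_1,\dots,\omega_n$, define shears $w_k$ and
maps $Y_k$ by
\[
w_k(x)=\frac1n\sin(n^2\,x\cdot a_{k-1}-\omega_k)\,a_k\,,
\qquad
Y_k=({\rm id}+w_k)\circ Y_{k-1}\,,
\qquad
Y_0={\rm id}\,.
\]

\smallskip
\emph{Choice of the phases.} Since $7>2\pi$, every real number is within
distance $1/2$, modulo $2\pi$, of one of the numbers $1,\dots,7$. Start from
$A_0=(0,1)^d$. The map $Y_{k-1}$ does not depend on $\omega_k$, so by the
pigeonhole principle we can choose $\omega_k\in\{1,\dots,7\}$, successively for
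$k=1,\dots,n$, in such a way that
\[
A_k=\Big\{x\in A_{k-1}\;:\;
n^2\,Y_{k-1}(x)\cdot a_{k-1}-\omega_k\in\big[-\tfrac12,\tfrac12\big]+2\pi\Z\Big\}
\]
has measure at least $|A_{k-1}|/7$. We set $E_n=A_n$.

\smallskip
\emph{Growth of the increment.} Let $h_n=(2n)^{-n-1}a_0$. Fix $x\in E_n$ and
put $\delta_k=Y_k(x+h_n)-Y_k(x)$. Each map ${\rm id}+w_k$ is $2n$-Lipschitz, so
$|\delta_{k-1}|\leq(2n)^{-2}$ for $1\leq k\leq n$. When $w_k$ is evaluated at
$Y_{k-1}(x)$ and at $Y_{k-1}(x+h_n)$, the two arguments of the sine therefore
differ by at most $1/4$. As $x\in A_k$, they lie in one interval
$[-1,1]+2\pi j$ with $j\in\Z$, on which $\cos\geq1/2$. By the mean value theorem,
\[
\delta_k=\delta_{k-1}+c_k\,n\,(\delta_{k-1}\cdot a_{k-1})\,a_k
\qquad\text{for some }c_k\geq\tfrac12\,.
\]
It follows by induction from $\delta_0=h_n$ that $\delta_k$ has non-negative
components and that $\delta_k\cdot a_k\geq(n/2)^k|h_n|$. In particular
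\[
\delta_n\cdot e_1\geq(n/2)^n(2n)^{-n-1}=\frac{4^{-n}}{2n}\geq8^{-n}\,.
\]

\smallskip
\emph{Cut-off.} With $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$ we have
$w_k=\nabla^\perp\psi_k$, where
$\psi_k(x)=\pm n^{-3}\cos(n^2\,x\cdot a_{k-1}-\omega_k)$. Fix
$\chi\in C^\infty_c(Q)$ equal to $1$ on $(-3,3)^d$, and a non-negative
$\eta\in C^\infty_c((0,1))$ with integral $1$. The field
\[
u_n(t,x)=-n^2\sum_{k=1}^n\eta\big(n^2t-(n-k)\big)\,\nabla^\perp(\chi\psi_k)(x)
\]
is smooth, divergence-free and compactly supported in $(0,1/n)\times Q$. At most
one term is nonzero at any time, which gives (i).

Following $u_n$ backwards from time $1/n$ to time $0$ amounts to following
$\nabla^\perp(\chi\psi_1),\dots,\nabla^\perp(\chi\psi_n)$, in this order, for
unit time each. Since $w_k$ is constant along its own direction, it moves
$Y_{k-1}(y)$ to $Y_k(y)$ in unit time, along a segment of length at most $1/n$.
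For $y\in(0,2)^d$ these $n$ segments stay in $(-3,3)^d$, where
$\nabla^\perp(\chi\psi_k)=w_k$. Hence $Z_n=Y_n$ on $(0,2)^d$. This cube contains
$E_n$ and $E_n+h_n$, so (ii) follows from the properties of $\delta_n$.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:more}}\label{s:proofs}

\subsection{The construction}
For $n\geq1$ let
\[
T_n(y)=2^{-n}(y+12e_2)\,,\qquad Q_n=T_n(Q)\,.
\]
The cubes $Q_n$ are contained in $(-8,8)^d$ and shrink to the origin. They are
pairwise disjoint, because $8\cdot2^{-n}<x_2<16\cdot2^{-n}$ on $Q_n$. Extend
$u_n$ by zero and set
\[
v_n(t,x)=2^{-n}u_n\big(t,T_n^{-1}x\big)\,,\qquad v=\sum_{n\geq1}v_n\,.
\]
Let $X(t,\cdot)$ be the flow of $v_n$ on each $Q_n$, and the identity outside
these cubes. Choose any $\bar\theta\in C^\infty_c(\R^d)$ with
$\bar\theta(x)=x_1$ on $(-8,8)^d$, and define $\theta$
by~\eqref{e:transported}. Then $\theta$ is bounded, and both $v$ and $\theta$
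vanish for $x$ outside a fixed compact set.

\subsection{Bounds on the velocity field}
The field $v_n(t,\cdot)$ is supported in $Q_n$, and Proposition~\ref{p:block}(i)
gives $|v_n|\leq Cn2^{-n}$ and $|\nabla v_n|\leq Cn^3$. Thus $v$ is bounded, and
for $1\leq p<\infty$
\[
\sum_n\|v_n(t,\cdot)\|_{W^{1,p}(\R^d)}\leq C\sum_n n^3\,2^{-nd/p}<\infty\,.
\]
So $v(t,\cdot)$ is divergence-free and bounded in $W^{1,p}(\R^d)$, uniformly in
$t\geq0$.

\subsection{The function $\theta$ solves the equation}\label{ss:solution}
Let $\theta^N$ be the classical solution with datum $\bar\theta$ and smooth
velocity $v^N=v_1+\dots+v_N$. The pairs $(v^N,\theta^N)$ are uniformly bounded,
and they agree with $(v,\theta)$ at all times for $|x|\geq C2^{-N}$. Hence $v$
and $\theta$ are smooth for $x\neq0$. Moreover, by dominated convergence we can
let $N\to\infty$ in
\[
\int_0^\infty\!\!\int_{\R^d}\theta^N
\big(\partial_t\varphi+v^N\cdot\nabla\varphi\big)\,dx\,dt
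=-\int_{\R^d}\bar\theta\,\varphi(0,\cdot)\,dx
\]
for each $\varphi\in C^\infty_c([0,\infty)\times\R^d)$. So $\theta$ is a weak
solution of~\eqref{e:continuity}. It is continuous in time with values in
$L^2(\R^d)$, as the uniform limit of the $\theta^N$.

\subsection{Loss of regularity and proof of Theorem~\ref{t:main}}\label{ss:loss}
Only (iii) remains to be shown. Fix $t>0$ and let $n\geq1/t$. Since $u_n$
vanishes after time $1/n$,
\begin{equation}\label{e:formula}
\theta(t,T_ny)=\bar\theta\big(T_nZ_n(y)\big)\qquad\text{for }y\in Q\,.
\end{equation}
As $\bar\theta(x)=x_1$ on $Q_n$, Proposition~\ref{p:block}(ii) yields
\begin{equation}\label{e:jump}
\theta(t,x+2^{-n}h_n)-\theta(t,x)\geq16^{-n}\qquad\text{for }x\in T_n(E_n)\,.
\end{equation}
The set $T_n(E_n)$ has measure at least $(7\cdot2^d)^{-n}$, and
$|2^{-n}h_n|\leq n^{-n}$. Put $K=16\,(7\cdot2^d)^{1/2}$. For $0<s\leq1$, we
combine \eqref{e:jump} with the finite difference
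inequality~\eqref{e:difference} and find
\[
K^{-n}\leq\big\|\theta(t,\cdot+2^{-n}h_n)-\theta(t,\cdot)\big\|_{L^2(\R^d)}
\leq2\,n^{-sn}\,\|\theta(t,\cdot)\|_{\dot H^s(\R^d)}\,.
\]
Since $(n^s/K)^n\to\infty$, the last norm is infinite. The case $s>1$ follows,
because $\theta(t,\cdot)\in L^2$ and $L^2\cap\dot H^s\subset\dot H^1$.
\qed

\subsection{Proof of Theorem~\ref{t:more}}
For (i), fix an integer $m>r$. By \eqref{e:facts} and
Proposition~\ref{p:block}(i),
\[
\|v(t,\cdot)\|_{\dot W^{r,p}}
\leq\sum_n2^{-n(1-r+d/p)}\|u_n(t,\cdot)\|_{\dot W^{r,p}}
\leq C\sum_n2^{-n(1-r+d/p)}\,n^{2m+1}\,,
\]
and the last series converges when $r<1+d/p$.

For (ii), place the origin at a point where $\nabla\bar\theta\neq0$, and rotate
the axes so that all components of $\nabla\bar\theta(0)$ are positive. Formula
\eqref{e:transported} still defines the weak solution, by the limiting argument
of \S\ref{ss:solution}. For some $c>0$ and all large $n$, every first partial
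derivative of $\bar\theta$ is at least $c$ on the convex set $Q_n$. Then
\eqref{e:formula} and Proposition~\ref{p:block}(ii) give \eqref{e:jump} with
$c\,16^{-n}$ on the right, and we conclude as in \S\ref{ss:loss}.
\qed

\begin{remark}
The exponent $2$ plays no special role. A function $f\in W^{s,q}(\R^d)$, with
$0<s<1$ and $1\leq q<\infty$, satisfies $\|f(\cdot+h)-f\|_{L^q}\leq C|h|^s$. So
\eqref{e:jump} excludes $\theta(t,\cdot)$ from all these spaces. A statement of
this kind was anticipated in~\cite{ACM}; compare the examples
in~\cite[Section~2]{BN2}.
\end{remark}

\appendix

\section{Fractional Sobolev norms and finite differences}\label{s:appendix}

Let $\mathcal Ff=\hat f$ be the unitary Fourier transform. For
$f\in L^2(\R^d)$ and $s>0$ we set
\[
\|f\|_{\dot H^s(\R^d)}^2=\int_{\R^d}|\xi|^{2s}|\hat f(\xi)|^2\,d\xi\,,
\]
and $f\in\dot H^s(\R^d)$ means that this integral is finite. For $s>1$ the bound
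$|\xi|^2\leq1+|\xi|^{2s}$ shows that $L^2\cap\dot H^s\subset\dot H^1$. For
$0<s\leq1$ we have
$|e^{ih\cdot\xi}-1|\leq\min\{2,|h||\xi|\}\leq2|h|^s|\xi|^s$, so Plancherel's
identity gives
\begin{equation}\label{e:difference}
\|f(\cdot+h)-f\|_{L^2(\R^d)}\leq2\,|h|^s\,\|f\|_{\dot H^s(\R^d)}
\qquad\text{for all }h\in\R^d\,.
\end{equation}

The rest is needed only for Theorem~\ref{t:more}(i). For $r>0$ and
$1\leq p<\infty$ let
$\|f\|_{\dot W^{r,p}}=\|\mathcal F^{-1}(|\xi|^r\hat f)\|_{L^p}$. If
$f\in C^\infty_c(\R^d)$, $\lambda>0$, and $m>r$ is an integer, then
\begin{equation}\label{e:facts}
\|f(\cdot/\lambda)\|_{\dot W^{r,p}}=\lambda^{d/p-r}\|f\|_{\dot W^{r,p}}\,,
\qquad
\|f\|_{\dot W^{r,p}}\leq C\|f\|_{W^{m,p}}\,.
\end{equation}
The identity is a change of variables. The inequality follows from Bernstein's
inequalities \cite[Section~2.1]{BCD}: the Littlewood--Paley block at frequency
$2^j$ contributes at most $C2^{jr}\min\{1,2^{-jm}\}\|f\|_{W^{m,p}}$, which is
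summable over $j\in\Z$.

\end{document}
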